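\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[equation]{Remark}
\newtheorem{example}[equation]{Example}
\newtheorem{dfn}[equation]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\SH}{\operatorname{SH}}
\newcommand{\DM}{\operatorname{DM}}
\newcommand{\CH}{\operatorname{CH}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\cone}{\operatorname{cone}}
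\newcommand{\Tot}{\operatorname{Tot}}
\newcommand{\colim}{\operatorname*{colim}}

\title[Motives of fixed loci]{Motives of fixed loci of $\A^1$-contractible varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By a theorem of P.~A.~Smith, the fixed locus of an automorphism of prime order $p$ of a contractible complex variety has the mod $p$ cohomology of a point. We show that the motivic analogue of this theorem is false for every $p$: there is a smooth affine $\A^1$-contractible variety with an automorphism of order $p$ whose fixed locus has an {\em infinite} motivic cohomology group with coefficients in $\Z/p\Z$. In fact, a direct summand of the mod $p$ motive of a smooth variety occurs, up to a Tate shift, in the reduced motive of such a fixed locus if and only if its singular homology vanishes. Among extensions of finite $p$-groups by tori, the motivic Smith theorem holds precisely for tori. The proof uses an equivariant construction of smooth affine hypersurfaces whose stable homotopy type is prescribed up to suspension.
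\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Initiated by Paul A.~Smith in the thirties \cite{Smith}, the homological study of periodic transformations starts from the following theorem: if a finite $p$-group acts on a finite-dimensional complex with the mod $p$ homology of a point, then the fixed locus also has the mod $p$ homology of a point. Lowell Jones proved a converse \cite{Jones}, realizing the mod $p$ acyclic finite complexes as fixed loci of $\Z/p\Z$ on contractible ones. Smith theory entered algebraic geometry through \'etale cohomology \cite{Symonds}, and is one of the few general tools available for finite groups acting on affine spaces \cite{Serre}, \cite{EN}.

The homotopy theory of Morel and Voevodsky \cite{MV} provides a finer notion of contractibility, which is satisfied by many varieties besides affine spaces \cite{AD}, \cite{HKO}, \cite{DF}. It also provides a finer invariant, the motive. Part of Smith theory is known in this setting. Hemminger computed Lannes's $T$-functor on equivariant Chow rings in terms of fixed loci \cite{Hemminger}. Haution proved a general concentration theorem and derived from it a motivic version of the theory of Dwyer and Wilkerson \cite{Haution}, \cite{DW}. These results recover information on the fixed locus from the {\em equivariant} cohomology of the variety. In topology, the Serre spectral sequence of the Borel construction then leads back to ordinary cohomology. This step is not available for motives, because the Borel construction is in general locally trivial only in the \'etale topology. To our knowledge, it has thus remained undecided whether Smith's theorem itself holds for motives: if a group of order $p$ acts on a smooth $\A^1$-contractible variety, does the fixed locus have the mod $p$ motive of a point?

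In this article we answer this question in the negative, over the complex numbers and for every prime $p$. The fixed locus may even have an infinite mod $p$ motivic cohomology group (Corollary \ref{infinite}), so that its motive is not mixed Tate. We also determine what remains true. In the spirit of Jones's theorem, the only restriction on the motivic summands of the fixed locus, up to Tate shifts, is the one imposed by topology (Corollary \ref{converse}).

The examples come from the projective line with the $p$th roots of unity removed. Its homology relative to $\{0,\infty\}$ is the regular permutation module of $\mu_p$, but its relative motive is not a permutation motive, as it involves two different weights. Modulo $p$, the two objects are related by a morphism which is made of copies of the identity and of the class $\tau\colon\Z/p\Z\to\Z/p\Z(1)$. This discrepancy can be made to appear on a fixed locus while being absent from the ambient variety.

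The article is organized as follows. After fixing notation in \S\ref{notation}, we collect in \S\ref{tate} some facts on Tate motives. In \S\ref{complexes} we introduce a category of finite equivariant complexes, in which the basic example is constructed in \S\ref{equivalence}. Theorem \ref{model}, proved in \S\ref{models}, states that every finite complex is represented, up to suspension and together with its fixed part, by a smooth affine hypersurface. It builds on the models of suspensions due to Asok, Dubouloz and {\O}stv{\ae}r \cite{ADO}. The main result, Theorem \ref{main}, is deduced in \S\ref{fixed}. In \S\ref{tori} we give an additional hypothesis under which Smith's theorem does hold for motives. We conclude that, among extensions of finite $p$-groups by tori, it holds unconditionally for tori and for no other group (Corollary \ref{classification}).

\section{Notation}
\label{notation}

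We fix a prime number $p$ and set $\F:=\Z/p\Z$ and $G:=\mu_p$. By a {\em variety} we mean a smooth quasi-projective scheme over $\C$, possibly empty or disconnected. If $X$ is a $G$-variety, the fixed point scheme $X^G$ is a variety, whose tangent spaces are the invariant parts of those of $X$.

We write $\SH$ for the $\PP^1$-stable motivic homotopy category over $\C$, with unit $\one$ and spheres $S^{a,b}$. Thus $S^{1,1}$ is given by the pointed variety $\Gm$, and $S^{2,1}$ by $\PP^1$. We write $\DM$ for the category of Voevodsky motives over $\C$ with coefficients in $\F$, see \cite{VTri}. Both are viewed as stable $\infty$-categories, so that cones are functorial and colimits are homotopy colimits.

For a variety $X$, we let $h(X)\in\SH$ be the suspension spectrum of $X_+$, and $\tilde h(X)$ the fiber of $h(X)\to\one$. Their images under the exact monoidal functor $M\colon\SH\to\DM$ are the motive $M(X)$ and the reduced motive $\tilde M(X)$. We call $X$ {\em acyclic} if $\tilde M(X)=0$. An $\A^1$-contractible variety is acyclic.

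A {\em Tate shift} of a motive $N$ is a motive $N(b)[a]$ with $a,b\in\Z$. We set
$$
H^{a,b}(N):=\Hom(N,\F(b)[a]),\qquad H^{a,b}(X):=H^{a,b}(M(X)),
$$
and we write $H_*(N)$ for the homology of the Betti realization of $N$. In particular, $H_*(M(X))=H_*(X(\C),\F)$.

An {\em $r$-cube} of varieties is a contravariant functor $S\mapsto X_S$ on the ordered set of subsets of $\{1,\dots,r\}$. Its {\em total cone} is
$$
\Tot(X_\bullet):=\cone\Bigl(\colim_{S\ne\emptyset}h(X_S)\to h(X_\emptyset)\Bigr).
$$
It can also be computed by taking cones in the $r$ directions successively, in any order.

\begin{rem}
\label{purity}
Let $Z\subset X$ be a closed subvariety, with a trivialization of its normal bundle, of rank $c$. The purity theorem \cite[\S3, Theorem 2.23]{MV} gives
$$
\cone\bigl(h(X\setminus Z)\to h(X)\bigr)\simeq S^{2c,c}\wedge h(Z).
$$
This equivalence is induced by a zigzag of morphisms of pairs of schemes. The zigzag is functorial for the morphisms which are transverse to the closed subvarieties and respect the trivializations. We may therefore apply purity to diagrams of such morphisms.
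\end{rem}

We will use the following consequence of a theorem of Bachmann:

\begin{lemma}
\label{conservative}
Let $E\in\SH$ be a compact object killed by a power of $p$. If $M(E)=0$, then $E=0$.
\end{lemma}

\begin{proof}
Multiplication by $p$ is both nilpotent and invertible on the motive of $E$ with integral coefficients, so this motive vanishes. By \cite{Bachmann}, over a field of characteristic zero and of finite $2$-cohomological dimension, a compact spectrum with zero integral motive is zero.
\end{proof}

\section{Tate motives}
\label{tate}

By a theorem of Suslin \cite{Suslin}, for any variety $Y$ the realization map
\begin{equation}
\label{suslin}
H^{a,b}(Y)\to H^a(Y(\C),\F)
\end{equation}
is bijective for all $a$ and all $b\geq\dim Y$. Let $\tau\colon\F\to\F(1)$ be a nonzero morphism. We use it to identify the realizations of all the motives $\F(b)$ with $\F$. Taking for $Y$ a point, and recalling that motivic cohomology vanishes in negative weights, we get
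\begin{equation}
\label{hom}
\Hom\bigl(\F(b)[a],\F(b')[a']\bigr)=
\begin{cases}
\F\cdot\tau^{b'-b}&\text{if $a=a'$ and $b\leq b'$,}\\
0&\text{otherwise.}
\end{cases}
\end{equation}
We denote by $C(\tau^n)$ the cone of $\tau^n\colon\F\to\F(n)$.

A motive is called {\em split} if it is a finite direct sum of motives $\F(b)[a]$. We refer to $a$ as the degree and to $b$ as the weight of such a summand. By \eqref{hom}, a morphism of split motives is the direct sum of its components in each degree.

\begin{lemma}
\label{split}
Let $f\colon N\to N'$ be a morphism between isomorphic split motives. If $H_*(f)$ is bijective, then $f$ is an isomorphism.
\end{lemma}

\begin{proof}
We may assume that $N=N'$ and that all summands have the same degree. Ordering them by weight, we get from \eqref{hom} that $f$ is block triangular. Its diagonal blocks are matrices over $\F$, and they are also the diagonal blocks of $H_*(f)$.
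\end{proof}

\begin{lemma}
\label{torsion}
Let $N$ be a geometric motive with $H_*(N)=0$. For $n$ large enough, we have $N\otimes C(\tau^n)\simeq N(n)\oplus N[1]$.
\end{lemma}

\begin{proof}
Consider the motives for which the analogue of \eqref{suslin} is bijective for all $a$ once $b$ is large enough. They form a thick subcategory, stable under Tate shifts, which therefore contains all geometric motives. Applying this to $N\otimes N^\vee$, we get $\Hom(N,N(n))=0$ for large $n$. So $N\otimes C(\tau^n)$ is the cone of a zero morphism.
\end{proof}

\begin{example}
\label{abelian}
Let $Y$ be a very general principally polarized abelian threefold. By a theorem of Totaro \cite{Totaro}, the group $H^{4,2}(Y)=\CH^2(Y)/p$ is infinite for every $p$. The group $H^{4,3}(Y)$ is finite by \eqref{suslin}. The exact sequence
$$
H^{4,3}\bigl(M(Y)\otimes C(\tau)\bigr)\longrightarrow H^{4,2}(Y)\stackrel{\tau}{\longrightarrow}H^{4,3}(Y)
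$$
shows that its first term is infinite.
\end{example}

\section{Finite complexes}
\label{complexes}

Consider the $\infty$-category of presheaves of spectra on the category of $G$-varieties. No topology is involved. A $G$-variety $X$ defines an object $[X]:=\Sigma^\infty X_+$, and $[X]\otimes[Y]=[X\times Y]$ for the objectwise smash product. The unit is $\Sp:=[\Spec\C]$. Let $\cC_G$ be the smallest full stable subcategory containing all the $[X]$. By the universal property of presheaves, there are exact monoidal functors
$$
h,\;h^G\colon\cC_G\to\SH\quad\text{with}\quad h([X])=h(X)\;\text{ and }\;h^G([X])=h(X^G).
$$
Their values are compact.

\begin{dfn}
The category $\cD_G$ of {\em finite complexes} is the Verdier quotient of $\cC_G$ by the tensor ideal of the objects killed by both $h$ and $h^G$.
\end{dfn}

The functors $h$ and $h^G$ are defined on $\cD_G$, and a morphism of $\cD_G$ is invertible if and only if both of its images are. For a finite complex $E$, we set $M(E):=M(h(E))$ and $M^G(E):=M(h^G(E))$. We write $\Sp/p$ for the cone of multiplication by $p$ on $\Sp$. It is killed by $p^2$, and $M(\Sp/p)\simeq\F\oplus\F[1]$. A variety on which no action is specified is given the trivial action of $G$.

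We need two results on finite complexes. The first one will produce a morphism which does not come from a morphism of varieties.

\begin{lemma}
\label{divisible}
Let $\tilde{\mathbb G}$ be the cone of $[\{1\}]\to[\Gm]$. For every $a\in\C^\times$, the morphism $\Sp\to\tilde{\mathbb G}$ given by the point $a$ is divisible by $p^2$ in $\cD_G$.
\end{lemma}

\begin{proof}
Let $\cC$ be the analogue of $\cC_G$ for the trivial group. The $S^1$-stable motivic homotopy category $\SH^{S^1}$ is the quotient of the category of presheaves of spectra on varieties by a localizing subcategory generated by objects of $\cC$. These objects express Nisnevich descent and homotopy invariance. By Neeman's localization theorem \cite[Theorem 2.1]{Neeman}, the functor $\cC/\mathcal K\to\SH^{S^1}$ is fully faithful, where $\mathcal K$ is the kernel of $\cC\to\SH^{S^1}$. (The theorem is stated for the idempotent completion of $\cC$. It applies to $\cC$ because $E\oplus E[1]$ lies in $\cC$ for every object $E$ of this completion.)

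Since $\mathcal K$ vanishes in $\SH$, the trivial action defines a functor $\cC/\mathcal K\to\cD_G$. So it is enough to prove the divisibility in $\SH^{S^1}$. By the theorems of Morel (\cite{MorelConn} and \cite[Theorem 3.37]{Morel}), the group of morphisms $\Sp\to\tilde{\mathbb G}$ in this category is $K_1^{MW}(\C)$, the point $a$ corresponding to the symbol $[a]$. As $\C$ is algebraically closed, this group is $\C^\times$, which is divisible.
\end{proof}

The second result brings finite complexes back to strictly commutative diagrams of varieties. Its proof uses the mapping cylinder of ordered sets, see \cite{BM}.

\begin{lemma}
\label{cube}
For every finite complex $E$, there are an integer $m$ and an $r$-cube $X_\bullet$ of affine $G$-varieties, with $r\geq1$, such that
$$
\Tot(X_\bullet)\simeq h(E)[m]\quad\text{and}\quad\Tot(X_\bullet^G)\simeq h^G(E)[m].
$$
\end{lemma}

\begin{proof}
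Call a presheaf of spaces on $G$-varieties {\em cellular} if it is obtained from the point by finitely many homotopy pushouts along projections $X\times S^n\to X$, where $X$ is a $G$-variety and $S^n$ a topological sphere. Such a presheaf is pointed, and its suspension is again cellular.

We view $E$ as an object of $\cC_G$, and first show that some shift of it is the suspension spectrum $\Sigma^\infty K$ of a cellular presheaf. The object $E$ has a finite filtration whose quotients are shifts of objects $[X]$. By induction on the length, we may assume that $E$ is the cone of a morphism $[X][n]\to\Sigma^\infty K'$ with $K'$ cellular. This morphism is an element of the $n$th stable homotopy group of the space $K'(X)$. After suspending enough times, it is given by a pointed map $S^n\to K'(X)$, that is, by a map $X\times S^n\to K'$. Its pushout along $X\times S^n\to X$ is the required $K$.

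Next, we show that every cellular presheaf $K$ is the colimit of a diagram $(X_i)_{i\in I}$ of $G$-varieties indexed by a nonempty finite partially ordered set. This is clear for the point. Assume that $K'=\colim_{I}X_i$ and that $K$ is obtained from $K'$ by means of a map $S^n\to K'(X)$. The space $K'(X)$ is the nerve of the ordered set $I_X$ of pairs $(i,f)$, where $i\in I$ and $f\colon X\to X_i$ is equivariant. By simplicial approximation and barycentric subdivision, the attaching map is represented by an order-preserving map
$$
J\to I_X,\qquad j\mapsto(\iota(j),f_j),
$$
where $J$ is a finite ordered set whose nerve is $S^n$. We order $I\sqcup J\sqcup\{v\}$ by adding to the orders of $I$ and $J$ the relations $j<v$ for all $j\in J$, and $j<i$ whenever $\iota(j)\leq i$. We extend the diagram by the constant value $X$ on $J\sqcup\{v\}$, using the morphisms $f_j$. The nerve of the new ordered set is the union of the nerves of $I\sqcup J$ and $J\sqcup\{v\}$ along that of $J$. Since $I$ is cofinal in $I\sqcup J$, the three corresponding colimits are $K'$, $X$ and $X\times S^n$. So the colimit of the new diagram is $K$.

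We now define a cube indexed by the subsets $S$ of $I$. We set $X_\emptyset:=\Spec\C$, we set $X_S:=X_{\min S}$ if $S$ is a nonempty chain, and we let $X_S$ be empty otherwise. The empty vertices do not contribute to $\colim_{S\neq\emptyset}h(X_S)$. The map $S\mapsto\min S$ from chains to $I$ is cofinal, since the chains with $\min S\geq i$ form the subdivision of an ordered set with a least element. Hence
$$
\Tot(X_\bullet)\simeq\cone\bigl(\colim_I h(X_i)\to\one\bigr)\simeq h(\Sigma^\infty K)[1],
$$
and likewise for the fixed loci.

It remains to make the cube affine. By Jouanolou's device \cite{Jouanolou}, the quasi-projective scheme $X_S/G$ carries a torsor under a vector bundle with affine total space. Its pull-back $J_S\to X_S$ is equivariant and $J_S$ is affine. We replace $X_S$ by the fiber product over $X_S$ of the pull-backs of the $J_{S'}$ for all $S'\subset S$. These varieties are affine and form a cube. They are bundles of affine spaces over the $X_S$, and their fixed loci are bundles of affine spaces over the $X_S^G$.
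\end{proof}

\section{An equivalence}
\label{equivalence}

The purpose of this section is to prove the following:

\begin{prop}
\label{key}
There is a morphism $\varphi$ between finite complexes killed by $p^2$ such that:
\begin{enumerate}
\item $h(\varphi)$ is an isomorphism;
\item $M^G(\varphi)$ is isomorphic to the direct sum of an identity morphism and of $4(p-1)$ Tate shifts of $\tau$.
\end{enumerate}
\end{prop}

Let $U:=\PP^1\setminus\mu_p$, with the trivial action of $G$. To avoid confusion, we write $\Gamma$ for the group $\mu_p$ acting on $U$ by multiplication. Let
$$
E_U:=\cone\bigl([\{0\}]\oplus[\{\infty\}]\to[U]\bigr),
$$
and let $\partial\colon E_U\to\Sp[1]$ be the component at $0$ of the boundary morphism. The group $\Gamma$ acts on $E_U$.

Let $\gamma\subset U(\C)$ be the ray of argument $\pi/p$, including its end points $0$ and $\infty$, and let $\Theta$ be the union of its $p$ translates under $\Gamma$. Each component of $\PP^1(\C)\setminus\Theta$ is a disc containing one root of unity of order dividing $p$. So $\Theta$ is a $\Gamma$-equivariant deformation retract of $U(\C)$. It follows that the homology of $M(E_U)$ is concentrated in degree $1$ and that
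\begin{equation}
\label{regular}
H_1\bigl(M(E_U)\bigr)=\F[\Gamma]\cdot\gamma
\end{equation}
is a free $\F[\Gamma]$-module of rank one. We orient $\gamma$ so that $\partial$ induces the augmentation $\F[\Gamma]\to\F$.

\begin{lemma}
\label{section}
The morphism $\partial\otimes\Sp/p$ has a section
$$
s\colon\Sp/p\,[1]\to E_U\otimes\Sp/p
$$
in $\cD_G$. Moreover, $M(E_U)\simeq\F[1]\oplus\F(1)[1]^{\oplus(p-1)}$.
\end{lemma}

\begin{proof}
Let $\tilde U$ be the cone of $[\{\infty\}]\to[U]$. We have an exact triangle
$$
\Sp\stackrel{\varepsilon}{\longrightarrow}\tilde U\longrightarrow E_U\stackrel{\partial}{\longrightarrow}\Sp[1],
$$
where $\varepsilon$ is given by the point $0$. The invertible functions $(x-\xi)/(x-1)$ on $U$, for $\xi\in\mu_p\setminus\{1\}$, take the value $1$ at $\infty$. They define a morphism $\tilde U\to\tilde{\mathbb G}^{\oplus(p-1)}$. It is an isomorphism by Mayer--Vietoris, applied to the open subsets $\PP^1\setminus\{1,\xi\}$ of the affine line $\PP^1\setminus\{1\}$. By Lemma \ref{divisible}, $\varepsilon$ is divisible by $p^2$. Hence $\varepsilon\otimes\Sp/p=0$ and $M(\varepsilon)=0$.
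\end{proof}

The homology of $M(\Sp/p\,[1])$ is $\F$ in each of the degrees $1$ and $2$. By \eqref{regular}, the realization of $s$ is thus given by two elements
\begin{equation}
\label{augmentation}
s_1,s_2\in\F[\Gamma]\quad\text{of augmentation $1$.}
\end{equation}
They are invertible, because $\F[\Gamma]$ is a local ring.

We now introduce nontrivial actions of $G$. Given a variety $Y$ and an invertible function $t$ on $Y$, we write $P(Y,t)$ for the variety $Y\times\PP^{p-1}$, on which a fixed generator of $G$ acts over $Y$ by
$$
(y_0:y_1:\dots:y_{p-1})\mapsto(y_1:\dots:y_{p-1}:ty_0).
$$
The fixed points are the $(1:u:\dots:u^{p-1})$ with $u^p=t$. Thus
\begin{equation}
\label{kummer}
P(Y,t)^G=\{(y,u)\in Y\times\Gm:\;u^p=t(y)\}.
\end{equation}

Consider the surface
$$
B:=\{(t,z)\in\Gm\times\PP^1:\;z^p\neq t\}
$$
and its curves $B_0=\{z=0\}$ and $B_\infty=\{z=\infty\}$. The morphism
$$
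q\colon U\times\Gm\to B,\qquad(x,w)\mapsto(w^p,wx)
$$
identifies $B$ with the quotient of $U\times\Gm$ by the free action $\xi\cdot(x,w)=(\xi x,\xi^{-1}w)$ of $\Gamma$. It maps $\{0\}\times\Gm$ to $B_0$ and $\{\infty\}\times\Gm$ to $B_\infty$. We set $R:=P(\Gm,w^p)$ and
$$
E_B:=\cone\bigl([P(B_0,t)]\oplus[P(B_\infty,t)]\to[P(B,t)]\bigr).
$$
The morphism $q\times\mathrm{id}\colon U\times R\to P(B,t)$ is $G$-equivariant and induces a morphism $\rho\colon E_U\otimes[R]\to E_B$. We define $\varphi$ as the composition
$$
\varphi\colon\;\Sp/p\,[1]\otimes[R]\stackrel{s}{\longrightarrow}E_U\otimes\Sp/p\otimes[R]\stackrel{\rho}{\longrightarrow}E_B\otimes\Sp/p.
$$

\begin{proof}[Proof of Proposition \ref{key}]
(1) By Lemma \ref{conservative}, applied to the cone of $h(\varphi)$, it suffices to prove that $M(\varphi)$ is an isomorphism. Let $L$ be the cone of $M(B_0)\oplus M(B_\infty)\to M(B)$. Once the action is forgotten, $P(Y,t)$ is a product. So $M(\varphi)$ is the tensor product of the identity of $M(\PP^{p-1})$ with the morphism
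$$
\varphi_0\colon M(\Sp/p)[1]\otimes M(\Gm)\to L\otimes M(\Sp/p)
$$
induced by $s$ and $q$.

Let us first check that $H_*(\varphi_0)$ is bijective. The pair $(B(\C),B_0(\C)\cup B_\infty(\C))$ is homotopy equivalent to the quotient by $\Gamma$ of the pair $(\Theta,\{0,\infty\})\times S^1$. The map from $(\gamma,\{0,\infty\})\times S^1$ to this quotient is a relative homeomorphism. Hence
$$
H_i(S^1,\F)\to H_{i+1}(L),\qquad c\mapsto q_*(\gamma\times c)
$$
is bijective. Since $\Gamma$ acts trivially on the homology of $S^1$, we have
$$
q_*(\xi\gamma\times c)=q_*(\gamma\times\xi c)=q_*(\gamma\times c)\quad\text{for all $\xi\in\Gamma$.}
$$
By \eqref{augmentation}, it follows that $q_*(s_j\gamma\times c)=q_*(\gamma\times c)$ for $j=1,2$. So $H_*(\varphi_0)$ is bijective.

We now compute $L$. The motive of $\PP^1$ relative to $\{0,\infty\}$ is $\F[1]\oplus\F(1)[2]$. The curve $z^p=t$ is isomorphic to $\Gm$ and is disjoint from $B_0$ and $B_\infty$. Therefore the Gysin triangle reads
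$$
L\longrightarrow\F[1]\oplus\F(1)[2]^{\oplus2}\oplus\F(2)[3]\stackrel{\delta}{\longrightarrow}\F(1)[2]\oplus\F(2)[3].
$$
We have just seen that $H_*(L)$ has dimension $2$, so $H_*(\delta)$ is surjective. Only one weight occurs in each degree. By \eqref{hom}, the morphism $\delta$ is thus given by the same scalar matrices as $H_*(\delta)$. It is split surjective, and
$$
L\simeq\F[1]\oplus\F(1)[2]\simeq M(\Gm)[1].
$$
The source and the target of $\varphi_0$ are therefore isomorphic split motives, and Lemma \ref{split} shows that $\varphi_0$ is an isomorphism.

(2) By \eqref{kummer}, we have $R^G=\{(w,u):u^p=w^p\}$, which we identify with $\Gamma\times\Gm$ by $(w,u)\mapsto(w/u,u)$. We identify $P(B,t)^G$ with $U\times\Gm$ by $(t,z,u)\mapsto(z/u,u)$. In these coordinates, the morphism induced by $q\times\mathrm{id}$ on the fixed loci is
$$
U\times\Gamma\times\Gm\to U\times\Gm,\qquad(x,\xi,u)\mapsto(\xi x,u).
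$$
Hence $M^G(\varphi)$ is the tensor product of the identity of $M(\Gm)\simeq\F\oplus\F(1)[1]$ with
$$
\psi:=(\xi\circ M(s))_{\xi\in\Gamma}\colon\bigoplus_{\xi\in\Gamma}M(\Sp/p)[1]\to M(E_U)\otimes M(\Sp/p).
$$
By Lemma \ref{section} and \eqref{hom}, $\psi$ is the direct sum of two morphisms
$$
\psi_j\colon\F[j]^{\oplus p}\to\F[j]\oplus\F(1)[j]^{\oplus(p-1)},\qquad j=1,2,
$$
each of the form $\operatorname{diag}(1,\tau,\dots,\tau)\circ A_j$ for a square matrix $A_j$ over $\F$. This matrix represents $H_*(\psi_j)$, which by \eqref{regular} is multiplication by the invertible element $s_j$ of $\F[\Gamma]$. So $A_j$ is invertible, and the assertion follows.
\end{proof}

\section{Smooth models}
\label{models}

By a {\em $G$-hypersurface} we mean the zero locus $X$ of an invariant polynomial $f$ on a representation of $G$, such that $df$ does not vanish on $X$.

\begin{thm}
\label{model}
For every finite complex $E$, there are a $G$-hypersurface $X$ and integers $a,b,a',b'$ such that
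$$
\tilde h(X)\simeq S^{a,b}\wedge h(E)\quad\text{and}\quad\tilde h(X^G)\simeq S^{a',b'}\wedge h^G(E).
$$
\end{thm}

The proof occupies the remainder of this section. We start from the cube of Lemma \ref{cube}, replace its directions one at a time by functions, and then eliminate the functions. The intermediate objects are the following.

\begin{dfn}
A {\em configuration of type $(r,q)$} is an $r$-cube $W$ of affine $G$-varieties, with compatible $G$-invariant smooth morphisms to $\A^q$. Restricting it to the coordinate subspaces $\{t_i=0\text{ for }i\in T\}$, where $T\subset\{1,\dots,q\}$, we get an $(r+q)$-cube. We denote its total cone by $\Tot(W)$.
\end{dfn}

Since taking invariants is exact, the fixed loci are also smooth over $\A^q$. They form a configuration $W^G$ of the same type. The first step uses deformation spaces, as in \cite{ADO}.

\begin{lemma}
\label{step1}
For every configuration $W$ of type $(r,q)$ with $r\geq1$, there is a configuration $D$ of type $(r-1,q+1)$ such that
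$$
\Tot(D)\simeq S^{1,1}\wedge\Tot(W)\quad\text{and}\quad\Tot(D^G)\simeq S^{1,1}\wedge\Tot(W^G).
$$
\end{lemma}

\begin{proof}
We view $W$ as a morphism $A_\bullet\to B_\bullet$ of $(r-1)$-cubes. For each $S$, choose an equivariant closed embedding of $A_S$ in a representation $V_S$. Replacing $B_S$ by $B_S\times\prod_{S'\subset S}V_{S'}$, which changes neither of the total cones, we may assume that all the morphisms $A_S\to B_S$ are closed embeddings.

Let $A\subset B$ be a closed embedding of affine varieties, both smooth over $\A^q$, with ideal $I$. Its deformation space is
$$
D(B,A):=\Spec\mathcal O(B)[t,It^{-1}].
$$
It is smooth over $\A^q\times\A^1$ and functorial in the pair $(B,A)$, and its formation commutes with restriction to coordinate subspaces of $\A^q$. Over $t\ne0$ it is $B\times\Gm$, and over $t=0$ it is the normal bundle of $A$. In the equivariant case, the morphism $D(B^G,A^G)\to D(B,A)^G$ is an isomorphism, since both sides are smooth over $\A^1$ and it is an isomorphism on the fibers.

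The subvariety $A\times\A^1=D(A,A)$ meets the divisor $t=0$ transversally, along the zero section of the normal bundle. By Remark \ref{purity} and homotopy invariance, $h$ takes the right-hand square of
$$
\begin{array}{ccccc}
A\times\{1\}&\longrightarrow&A\times\Gm&\longrightarrow&A\times\A^1\\
\downarrow&&\downarrow&&\downarrow\\
B\times\{1\}&\longrightarrow&B\times\Gm&\longrightarrow&D(B,A)
\end{array}
$$
to a cocartesian square. The left-hand square and the outer rectangle therefore have equivalent total cones. Since $h$ takes the composition in the upper row to an equivalence, we get
$$
S^{1,1}\wedge\cone\bigl(h(A)\to h(B)\bigr)\simeq\cone\bigl(h(B\times\{1\})\to h(D(B,A))\bigr).
$$
This equivalence is induced by a diagram of varieties which is functorial in $(B,A)$. Hence the cube $D_S:=D(B_S,A_S)$, with the additional function $t_{q+1}:=t-1$, has the required properties.
\end{proof}

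The second step uses a hypersurface which is linear in a set of auxiliary variables. Such hypersurfaces are familiar from the theory of affine modifications \cite{KZ}.

\begin{lemma}
\label{step2}
Let $W$ be a configuration of type $(0,q)$ with $q\geq1$. There are a configuration $Z$ of type $(0,q-1)$, whose underlying $G$-variety is a $G$-hypersurface, and integers $c,c'$, such that
\begin{align*}
\cone\bigl(\Tot(Z)\to\Tot(\A^{q-1})\bigr)&\simeq S^{2c,c}\wedge\Tot(W),\\
\cone\bigl(\Tot(Z^G)\to\Tot(\A^{q-1})\bigr)&\simeq S^{2c',c'}\wedge\Tot(W^G).
\end{align*}
\end{lemma}

\begin{proof}
We first arrange that $W$ has an embedding with constant normal bundle. Recall that exact sequences of equivariant vector bundles split on affine $G$-varieties. Choose an equivariant closed embedding $W\subset V_0\times\A^q$ over $\A^q$, where $V_0$ is a representation, and replace $W$ by the total space of the normal bundle. The total cones are unchanged, and the relative tangent bundle of $W$ over $\A^q$ is now the constant equivariant bundle $V_0$. Choose a new equivariant closed embedding $W\subset V_1\times\A^q$ over $\A^q$. Its normal bundle $\nu$ satisfies $\nu\oplus V_0\simeq V_1$. So the normal bundle of $W$ in
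$$
\Omega:=V_0\times V_1\times\A^q
$$
is the constant bundle $V_1$, and that of $W^G$ in $\Omega^G$ is $V_1^G$. We set $c:=\dim V_1$ and $c':=\dim V_1^G$.

Let $g_1,\dots,g_n$ be generators of the ideal of $W$ in $\Omega$ which are eigenvectors for $G$. Let $y_1,\dots,y_n$ be new variables, on which $G$ acts by the inverse characters. We define
$$
Z:=\{t_q+y_1g_1+\dots+y_ng_n=0\}\subset\Omega\times\A^n.
$$
The equation is invariant. Its derivative with respect to $y_i$ is $g_i$, so its differential relative to $\A^{q-1}$ can vanish only over $W$. At such a point, this differential restricts to $dt_q$ on the relative tangent space of $W$ over $\A^{q-1}$. There it is nonzero, as $W$ is smooth over $\A^q$. Thus $Z$ is a $G$-hypersurface and is smooth over $\A^{q-1}$.

Consider the projection $Z\to\Omega$. Over $\Omega\setminus W$, it is a Zariski locally trivial bundle of affine spaces. The scheme-theoretic inverse image of $W$ is
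$$
Z':=(W\cap\{t_q=0\})\times\A^n,
$$
which is smooth of codimension $c$ in $Z$. Hence the projection is transverse to $W$. The same holds after restriction to the coordinate subspace of $\A^{q-1}$ given by any $T\subset\{1,\dots,q-1\}$, which we indicate by a subscript. Computing in two ways the total cone of the square
$$
\begin{array}{ccc}
Z_T\setminus Z'_T&\longrightarrow&Z_T\\
\downarrow&&\downarrow\\
\Omega_T\setminus W_T&\longrightarrow&\Omega_T,
\end{array}
$$
we obtain from Remark \ref{purity} an equivalence
$$
\cone\bigl(h(Z_T)\to h(\Omega_T)\bigr)\simeq S^{2c,c}\wedge\cone\bigl(h(W_{T\cup\{q\}})\to h(W_T)\bigr),
$$
functorial in $T$. Since $\Omega$ is a vector bundle over $\A^{q-1}$, taking the total cone with respect to $T$ gives the first formula.

The functions $g_i$ which are not invariant vanish on $\Omega^G$, and the corresponding $y_i$ vanish on $Z^G$. The invariant $g_i$ generate the ideal of $W^G=W\cap\Omega^G$ in $\Omega^G$. So $Z^G$ is obtained from $W^G\subset\Omega^G$ by the same construction, and the second formula follows.
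\end{proof}

\begin{proof}[Proof of Theorem \ref{model}]
The cube of Lemma \ref{cube} is a configuration of type $(r,0)$. Applying Lemma \ref{step1} $r$ times, we get a configuration of type $(0,r)$. We then apply Lemma \ref{step2} $r$ times. Note that $\Tot(\A^{q-1})$ is zero for $q>1$ and is $\one$ for $q=1$. So each step but the last one multiplies the two total cones by spheres, and the last one produces the required hypersurface.
\end{proof}

\section{Fixed loci}
\label{fixed}

We are now ready to prove the main result.

\begin{thm}
\label{main}
Let $Y$ be a variety and let $n\geq1$. There is a smooth affine $\A^1$-contractible variety $X$ with an action of $G=\mu_p$ such that a Tate shift of $M(Y)\otimes C(\tau^n)$ is a direct summand of $\tilde M(X^G)$.
\end{thm}

\begin{proof}
Let $\varphi$ be the morphism of Proposition \ref{key}, and set
$$
E:=\cone(\varphi^{\otimes n})\otimes[Y].
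$$
Then $h(E)=0$. A Tate shift of $\tau^n$ is a direct summand of the morphism $M^G(\varphi)^{\otimes n}$, so a Tate shift of $M(Y)\otimes C(\tau^n)$ is a direct summand of $M^G(E)$.

Let $X_0=\{f=0\}$ be the $G$-hypersurface given by Theorem \ref{model}. We have $\tilde h(X_0)=0$, and $\tilde M(X_0^G)$ is a Tate shift of $M^G(E)$. The spectrum $\tilde h(X_0^G)$ is killed by a power of $p$, whereas $\tilde h(\emptyset)=\one[-1]$ is not. So $X_0$ has a fixed point, which we take as a base point.

As in \cite{HKO}, we pass from stable to unstable contractibility by compactness. By \cite[Theorem 5.2]{VICM}, the endomorphisms of the suspension spectrum of the pointed variety $X_0$ form the direct limit over $N$ of the sets of pointed $\A^1$-homotopy classes of endomorphisms of $(\PP^1)^{\wedge N}\wedge X_0$. For some $N$, the identity of this space is therefore homotopic to the constant map, that is, the space is $\A^1$-contractible. Let
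$$
X:=\{f=u_1v_1+\dots+u_Nv_N\},
$$
where $G$ acts trivially on the new variables. This is again a $G$-hypersurface.

By \cite{ADO}, the deformation space of a closed embedding of a pointed smooth affine variety in an affine space is $\A^1$-weakly equivalent to the $\PP^1$-suspension of this variety. For a hypersurface $\{f=0\}$, the deformation space is $\{f=uv\}$. Applying this $N$ times to $X_0$ and to $X_0^G$, we get
$$
X\simeq(\PP^1)^{\wedge N}\wedge X_0\quad\text{and}\quad X^G\simeq(\PP^1)^{\wedge N}\wedge X_0^G.
$$
Thus $X$ is $\A^1$-contractible and $\tilde M(X^G)\simeq\tilde M(X_0^G)(N)[2N]$.
\end{proof}

\begin{cor}
\label{infinite}
For every prime $p$, there is a smooth affine $\A^1$-contractible complex variety $X$ with an action of $\mu_p$ such that the mod $p$ motivic cohomology group $H^{a,b}(X^{\mu_p})$ is infinite for some $a$ and $b$. In particular, $X^{\mu_p}$ is not acyclic and its mod $p$ motive is not mixed Tate.
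\end{cor}

\begin{proof}
Apply Theorem \ref{main} with $n=1$ to the threefold of Example \ref{abelian}. By \eqref{hom}, all the groups $H^{a,b}$ of a geometric mixed Tate motive are finite.
\end{proof}

The next statement is a motivic counterpart of Jones's converse to Smith's theorem.

\begin{cor}
\label{converse}
For a geometric motive $N\in\DM$, the following conditions are equivalent:
\begin{enumerate}
\item[(i)] $H_*(N)=0$;
\item[(ii)] there is an affine $\A^1$-contractible $G$-variety $X$ such that $N$ lies in the thick subcategory generated by the Tate shifts of $\tilde M(X^G)$.
\end{enumerate}
If $N$ is a direct summand of the motive of a variety, they are also equivalent to:
\begin{enumerate}
\item[(iii)] there is an affine $\A^1$-contractible $G$-variety $X$ such that a Tate shift of $N$ is a direct summand of $\tilde M(X^G)$.
\end{enumerate}
\end{cor}

\begin{proof}
If $X$ is $\A^1$-contractible, then $X(\C)$ is contractible, and Smith's theorem gives $H_*(\tilde M(X^G))=0$. So each of (ii) and (iii) implies (i).

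Assume (i). By Lemma \ref{torsion}, $N[1]$ is a direct summand of $N\otimes C(\tau^n)$ for some $n\geq1$. Since $N$ is geometric, it lies in the thick subcategory generated by the Tate shifts of $M(Y)$ for some variety $Y$, possibly disconnected. It thus lies in the one generated by the Tate shifts of $M(Y)\otimes C(\tau^n)$, and Theorem \ref{main} gives (ii). If $N$ is a direct summand of $M(Y)$, then $N[1]$ is a direct summand of $M(Y)\otimes C(\tau^n)$, and we get (iii).
\end{proof}

\begin{rem}
We do not control the dimension of $X$, nor the Tate shift in Theorem \ref{main}. We do not know whether $X$ can be chosen isomorphic to an affine space.
\end{rem}

\section{Twisted forms and tori}
\label{tori}

Smith's theorem does hold for motives if the hypothesis is imposed on all twisted forms of the variety. This is the classical argument of Borel, combined with the concentration theorem, for which we refer to \cite{Haution} in much greater generality. We include the proof for the convenience of the reader.

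\begin{prop}
\label{forms}
Let $X$ be a $G$-variety. Assume that, for every field extension $K/\C$ and every $G$-torsor over $K$, the corresponding twisted form of $X_K$ has zero reduced mod $p$ motive over $K$. Then $X^G$ is acyclic.
\end{prop}

\begin{proof}
For a $G$-variety $Z$, we set $Z_N:=(Z\times(\A^N\setminus0))/G$ and $H^{a,b}_G(Z):=H^{a,b}(Z_N)$, with $N$ large with respect to $b$. By \cite[Theorem 6.10]{VRed}, there are classes $u\in H^{1,1}_G(\Spec\C)$ and $v\in H^{2,1}_G(\Spec\C)$ with the following property: if the action on $Z$ is trivial, then $H^{*,*}_G(Z)$ is the free $H^{*,*}(Z)$-module on the $v^i$ and $uv^i$, $i\geq0$. The class $v$ is the first Chern class of the standard character.

Let $Y$ be a variety with trivial action. The fibers of the smooth morphism $X_N\to(\Spec\C)_N$ are twisted forms of $X$. So the flat pull-back of mod $p$ higher Chow groups from $(\Spec\C)_N\times Y$ to $X_N\times Y$ is bijective over every point of $(\Spec\C)_N$. By the localization sequence and noetherian induction, it is bijective. Thus $H^{*,*}_G(Y)\simeq H^{*,*}_G(X\times Y)$.

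The action on $X\setminus X^G$ is free, so $v$ restricts there to the first Chern class of a line bundle on the quotient variety, which is nilpotent. Hence the push-forward from $X^G\times Y$ to $X\times Y$ becomes bijective after inverting $v$. Its composition with the restriction is multiplication by the Euler class of the normal bundle. On each component of $X^G$, this class is the sum of a nilpotent class and of a nonzero multiple of a power of $v$. So the restriction also becomes bijective, and we get that
$$
H^{*,*}_G(Y)[v^{-1}]\to H^{*,*}_G(X^G\times Y)[v^{-1}]
$$
is bijective. This map is a direct sum of copies of $H^{*,*}(Y)\to H^{*,*}(X^G\times Y)$, which is therefore bijective for every $Y$. In other words, the dual of $\tilde M(X^G)$ receives no nonzero morphism from a Tate shift of the motive of a variety. Hence $\tilde M(X^G)=0$.
\end{proof}

In topology, Smith's theorem mod $p$ applies to all extensions of finite $p$-groups by tori. For motives, we obtain the following classification.

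\begin{cor}
\label{classification}
Let $H$ be a complex linear algebraic group whose identity component is a torus and whose group of components is a $p$-group. The following conditions are equivalent:
\begin{enumerate}
\item[(i)] for every acyclic $H$-variety $X$, the variety $X^H$ is acyclic;
\item[(ii)] for every affine $\A^1$-contractible $H$-variety $X$, the variety $X^H$ is acyclic;
\item[(iii)] $H$ is a torus.
\end{enumerate}
\end{cor}

\begin{proof}
Clearly (i) implies (ii). If $H$ is not connected, it has a quotient isomorphic to $\mu_p$, and (ii) fails by Corollary \ref{infinite}.

Assume that $H$ is a torus and let $X$ be an acyclic $H$-variety. Any subgroup $G\subset H$ of order $p$ is contained in a subtorus isomorphic to $\Gm$. By Hilbert's Theorem 90, every twisted form of $X_K$ by a $G$-torsor is isomorphic to $X_K$. So $X^G$ is acyclic by Proposition \ref{forms}. The torus $H/G$ acts on $X^G$, and by induction the fixed locus of every finite $p$-subgroup of $H$ is acyclic. The $p^n$-torsion subgroups of $H$ form an increasing sequence with Zariski dense union. Their fixed loci are thus equal to $X^H$ for large $n$, which proves (i).
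\end{proof}

\begin{thebibliography}{99}

\bibitem{AD}
{\sc Asok, A., and Doran, B.}
\newblock On unipotent quotients and some $\A^1$-contractible smooth schemes.
\newblock {\em Int. Math. Res. Pap.\/} (2007), Art. ID rpm005.

\bibitem{ADO}
{\sc Asok, A., Dubouloz, A., and {\O}stv{\ae}r, P.~A.}
\newblock Geometric models for algebraic suspensions.
\newblock {\em Int. Math. Res. Not.\/} (2023).

\bibitem{Bachmann}
{\sc Bachmann, T.}
\newblock On the conservativity of the functor assigning to a motivic spectrum its motive.
\newblock {\em Duke Math. J. 167}, 8 (2018), 1525--1571.

\bibitem{BM}
{\sc Barmak, J.~A., and Minian, E.~G.}
\newblock Simple homotopy types and finite spaces.
\newblock {\em Adv. Math. 218}, 1 (2008), 87--104.

\bibitem{DF}
{\sc Dubouloz, A., and Fasel, J.}
\newblock Families of $\A^1$-contractible affine threefolds.
\newblock {\em Algebr. Geom. 5}, 1 (2018), 1--14.

\bibitem{DW}
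{\sc Dwyer, W.~G., and Wilkerson, C.~W.}
\newblock Smith theory revisited.
\newblock {\em Ann. of Math. (2) 127}, 1 (1988), 191--198.

\bibitem{EN}
{\sc Esnault, H., and Nicaise, J.}
\newblock Finite group actions, rational fixed points and weak N\'eron models.
\newblock {\em Pure Appl. Math. Q. 7}, 4 (2011), 1209--1240.

\bibitem{Haution}
{\sc Haution, O.}
\newblock The geometric concentration theorem.
\newblock arXiv:2308.05651.

\bibitem{Hemminger}
{\sc Hemminger, D.}
\newblock Lannes's $T$-functor and equivariant Chow rings.
\newblock arXiv:1911.03033.

\bibitem{HKO}
{\sc Hoyois, M., Krishna, A., and {\O}stv{\ae}r, P.~A.}
\newblock $\A^1$-contractibility of Koras--Russell threefolds.
\newblock {\em Algebr. Geom. 3}, 4 (2016), 407--423.

\bibitem{Jones}
{\sc Jones, L.}
\newblock The converse to the fixed point theorem of P.~A.~Smith.~I.
\newblock {\em Ann. of Math. (2) 94\/} (1971), 52--68.

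\bibitem{Jouanolou}
{\sc Jouanolou, J.-P.}
\newblock Une suite exacte de Mayer--Vietoris en $K$-th\'eorie alg\'ebrique.
\newblock In {\em Algebraic $K$-theory, I}, vol.~341 of {\em Lecture Notes in Math.} Springer, Berlin, 1973, pp.~293--316.

\bibitem{KZ}
{\sc Kaliman, S., and Zaidenberg, M.}
\newblock Affine modifications and affine hypersurfaces with a very transitive automorphism group.
\newblock {\em Transform. Groups 4}, 1 (1999), 53--95.

\bibitem{MorelConn}
{\sc Morel, F.}
\newblock The stable $\A^1$-connectivity theorems.
\newblock {\em $K$-Theory 35\/} (2005), 1--68.

\bibitem{Morel}
{\sc Morel, F.}
\newblock {\em $\A^1$-algebraic topology over a field}, vol.~2052 of {\em Lecture Notes in Math.}
\newblock Springer, Heidelberg, 2012.

\bibitem{MV}
{\sc Morel, F., and Voevodsky, V.}
\newblock $\A^1$-homotopy theory of schemes.
\newblock {\em Publ. Math. Inst. Hautes \'Etudes Sci. 90\/} (1999), 45--143.

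\bibitem{Neeman}
{\sc Neeman, A.}
\newblock The connection between the $K$-theory localization theorem of Thomason, Trobaugh and Yao and the smashing subcategories of Bousfield and Ravenel.
\newblock {\em Ann. Sci. \'Ecole Norm. Sup. (4) 25}, 5 (1992), 547--566.

\bibitem{Serre}
{\sc Serre, J.-P.}
\newblock How to use finite fields for problems concerning infinite fields.
\newblock In {\em Arithmetic, geometry, cryptography and coding theory}, vol.~487 of {\em Contemp. Math.} Amer. Math. Soc., Providence, RI, 2009, pp.~183--193.

\bibitem{Smith}
{\sc Smith, P.~A.}
\newblock Transformations of finite period.
\newblock {\em Ann. of Math. (2) 39}, 1 (1938), 127--164.

\bibitem{Suslin}
{\sc Suslin, A.~A.}
\newblock Higher Chow groups and \'etale cohomology.
\newblock In {\em Cycles, transfers, and motivic homology theories}, vol.~143 of {\em Ann. of Math. Stud.} Princeton Univ. Press, Princeton, NJ, 2000, pp.~239--254.

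\bibitem{Symonds}
{\sc Symonds, P.}
\newblock Smith theory for algebraic varieties.
\newblock {\em Algebr. Geom. Topol. 4\/} (2004), 121--131.

\bibitem{Totaro}
{\sc Totaro, B.}
\newblock Complex varieties with infinite Chow groups modulo $2$.
\newblock {\em Ann. of Math. (2) 183}, 1 (2016), 363--375.

\bibitem{VICM}
{\sc Voevodsky, V.}
\newblock $\A^1$-homotopy theory.
\newblock {\em Doc. Math.}, Extra Vol. ICM I (1998), 579--604.

\bibitem{VTri}
{\sc Voevodsky, V.}
\newblock Triangulated categories of motives over a field.
\newblock In {\em Cycles, transfers, and motivic homology theories}, vol.~143 of {\em Ann. of Math. Stud.} Princeton Univ. Press, Princeton, NJ, 2000, pp.~188--238.

\bibitem{VRed}
{\sc Voevodsky, V.}
\newblock Reduced power operations in motivic cohomology.
\newblock {\em Publ. Math. Inst. Hautes \'Etudes Sci. 98\/} (2003), 1--57.

\end{thebibliography}

\end{document}
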